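\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\def\im{\mathop{\rm Im}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[On the Levi problem for torus bundles over curves]
{On the Levi problem for torus bundles over curves
and non-K\"ahler elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

An open subset $\Omega$ of a complex manifold $X$ is {\it locally Stein}
if every point of $X$ has a neighborhood whose intersection with $\Omega$
is Stein. The Levi problem for $X$ is to determine which locally Stein
domains in $X$ are Stein. Let $T=V/\Lambda$ be a compact complex torus of
dimension $m\ge 1$, and $\pi:X\to C$ a holomorphic principal $T$-bundle
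over a compact connected Riemann surface. If $C=\bP^1$ or if $X$ is itself
a torus, then $X$ is homogeneous, and the problem was solved by
A.~Hirschowitz \cite{Hi1,Hi2}. In all other cases every holomorphic vector
field on $X$ is tangent to the fibers, so his theorem does not apply. We
solve the problem for every $X$, with no assumption on the boundary
of~$\Omega$.

\begin{thm}\label{main}
A locally Stein domain $\Omega\subset X$ fails to be Stein if and only if
at least one of the following conditions holds:

{\rm (a)} $\Omega+\bC v=\Omega$ for some non-zero $v\in V$;

{\rm (b)} there are a finite unramified covering $C'\to C$, a holomorphic
connection on the $T$-bundle $X':=X\times_CC'$, and a domain
$\Omega'\subset X'$ which is a union of horizontal leaves and maps
isomorphically onto $\Omega$.

Condition {\rm (b)} can hold only if $X$ is K\"ahler. For $m=1$ the
theorem remains true if one requires $C'=C$ in {\rm (b)}.
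\end{thm}

\begin{thm}\label{surf}
Let $S\to B$ be a minimal compact non-K\"ahler elliptic surface. Then every
locally Stein domain in $S$ is either Stein or the preimage of a domain
in $B$.
\end{thm}

\medskip

\noindent
{\bf Conventions.} A {\it domain} is a non-empty connected open set. The
actions of $T$ and $V$ on $X$ are written additively, and $V$ is given a
Hermitian norm. Plurisubharmonic (psh) functions are upper semicontinuous
and may be identically $-\infty$; strictly psh functions are smooth. The
maximum over the empty set is $-\infty$. Stein manifolds may be
disconnected. We use three classical facts.

(A) A locally Stein open subset of a Stein manifold is Stein \cite{DG}. On
a Stein Riemann domain over $\bC^n$, minus the logarithm of the boundary
distance is psh; the distance may be Euclidean or measured in a fixed
complex direction \cite[\S\S2.6, 5.4]{Ho}.

(B) If $u$ is psh on a Stein manifold, then each set $\{u<M\}$ is Stein
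and Runge in it. Hence a complex manifold is Stein if it has a psh function
$u$ such that all the sets $\{u<M\}$, $M\in\bR$, are Stein.

(C) In a complex manifold carrying a strictly psh function, every
relatively compact locally Stein open subset is Stein \cite{E}.

\medskip

\noindent
{\bf Remark.}
By Kodaira's classification, Theorem \ref{surf} covers every minimal
compact non-K\"ahler surface outside class VII, that is, the primary and
secondary Kodaira surfaces and the properly elliptic surfaces with odd
$b_1$. We prove nothing about non-elliptic surfaces of class VII or about
non-minimal surfaces.

\medskip

\noindent
{\bf Examples.}
1) Let $L$ be a line bundle of non-zero degree on $C$, and $L^\times$ the
complement of its zero section. The elliptic bundle $X=L^\times/2^{\bZ}$ is
not K\"ahler. So a locally Stein open subset of $X$ is Stein as soon as its
complement meets every fiber. For instance, this applies to the complement
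of any compact Levi-flat hypersurface mapping onto $C$; such hypersurfaces
were constructed by Nemirovski \cite{N}.

2) Let $X=C\times\bC/(\bZ+i\bZ)$, let $w$ be the coordinate on the second
factor, and let $\alpha$ be a holomorphic 1-form on $C$ such that
$\re\alpha$ has integral periods. The preimage of an open arc under
$\re(w-\int\alpha):X\to\bR/\bZ$ is locally Stein and satisfies (b). For $C$
of genus 1 this is a domain of the kind discovered by Grauert.

3) The covering in (b) is needed in general. Let $C$ have genus $\ge 2$,
let $q:C'\to C$ be a connected unramified double covering, and let
$j:C'\to T$ be an Abel--Jacobi embedding of $C'$ into its Jacobian. If
$D\subset T$ is a small ball, then $(c,t)\mapsto(q(c),j(c)+t)$ identifies
$C'\times D$ with a locally Stein domain in $C\times T$. It does not
satisfy (a). It is not a union of leaves of a connection on $C\times T$,
because $dj$ does not descend to $C$.

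\medskip

\noindent
{\bf Proof of Theorem \ref{main}.}
An open subset of a fiber which is invariant under a subgroup of $T$ is
invariant under the closure of that subgroup, since the same is true for
its complement. So in case (a) $\Omega$ contains a relatively compact
entire curve, and it is not Stein by Liouville's theorem. In case (b) the
connection is flat because $\dim C'=1$. Let $H\subset T$ be the closure of
its holonomy group. If $F\subset\Omega'$ is a leaf, then $F+H$ is a compact
subset of $\Omega'$ and a union of leaves. A strictly psh function cannot
have a maximum on such a set, so $\Omega'$ is not Stein. Moreover, $X'$ has
locally constant transition functions, so a flat K\"ahler form on $T$ and
an area form on $C'$ add up to a K\"ahler form on $X'$. Summing it over the
sheets of $X'\to X$ we get a K\"ahler form on $X$.

From now on we assume that $\Omega$ is not Stein and does not satisfy (a),
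and we prove (b). The plan is to find a compact set $Z\subset\Omega$ on
which all psh functions are constant, and to apply this property to the
translates of the distance to the boundary along the fibers.

Put $P:=X\setminus\Omega$. For $x\in X$ and a unit vector $v\in V$ put
$$
d_v(x):=\inf\{|\zeta| : \zeta\in\bC,\ x+\zeta v\in P\},\qquad
d(x):=\inf_{|v|=1}d_v(x).
$$
Trivialize $X$ over a disk $\Delta\subset C$ and apply (A) to the preimage
of $\Omega$ in $\Delta\times V$. We see that $-\log d_v$ is psh on
$\Omega$. The function $-\log d$ is upper semicontinuous because $P$ is
closed, so it is psh on $\Omega$ as well. We claim that
\begin{equation}\label{1}
\overline{x+\bC v}\not\subset\Omega\quad\mbox{for all $x\in X$ and all
unit vectors $v$}.
\end{equation}
Indeed, let $H$ be the closure of the image of $\bC v$ in $T$. The set of
all $x$ with $x+H\subset\Omega$ is open, and $-\log d_v=-\infty$ on it. If
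it were non-empty, we would have $d_v=\infty$ on the whole of $\Omega$,
which is (a). By (\ref{1}), $P$ meets every fiber. So $d$ is finite, it
vanishes exactly on $P$, and
\begin{equation}\label{2}
|d(x+t)-d(x)|\le|t|\quad\mbox{for }x\in X,\ t\in V.
\end{equation}

In the directions transverse to the fibers $d$ need not be continuous, and
the open set $\Omega_\varepsilon:=\{d>\varepsilon\}$ need not be relatively
compact in $\Omega$. The next lemma takes care of this.

\begin{lemma}\label{exh}
For every $\varepsilon>0$ there is a psh function $\theta$ on
$\Omega_\varepsilon$ such that all the sets $\{\theta<M\}$ are relatively
compact in $\Omega$.
\end{lemma}

\noindent
{\bf Proof.} Let $\rho(x)$ be the distance from $x$ to $P$ in some
Riemannian metric on $X$. For $n\ge1$ let $C_n$ be the set of $c\in C$ such
that $\rho\ge1/n$ on $\Omega_\varepsilon\cap\pi^{-1}(c)$. Its complement is
the image of the open set $\Omega_\varepsilon\cap\{\rho<1/n\}$, so $C_n$ is
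closed. By (\ref{2}), $\{d\ge\varepsilon\}\cap\pi^{-1}(c)$ is a compact
subset of $\Omega$ for each $c$, so the sets $C_n$ cover $C$. By Baire's
theorem some $C_n$ contains the closure of a coordinate disk $\Delta$. Let
$c_0$ be the center of $\Delta$ and $C^*:=C\setminus\{c_0\}$.

The bundle $X$ is trivial over $C^*$ because $H^1(C^*,{\mathcal O})$ and
$H^2(C^*,\Lambda)$ vanish. By (A), the preimage $\tilde\Omega$ of $\Omega$
in $C^*\times V$ is Stein. Like every open Riemann surface, $C^*$ has a
holomorphic immersion into $\bC$ (see \cite{GN}), and this makes
$\tilde\Omega$ a Riemann domain over $\bC\times V$. Its Euclidean boundary
distance is finite (it does not exceed $d$), continuous, and
$\Lambda$-invariant. So minus its logarithm is a continuous psh function
$\theta_0$ on $\Omega\cap\pi^{-1}(C^*)$, which tends to $+\infty$ at every
point of $\partial\Omega\cap\pi^{-1}(C^*)$.

Choose $M_0$ so that $\theta_0<M_0$ on the compact set
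$\{\rho\ge1/n\}\cap\pi^{-1}(\partial\Delta)$. Define $\theta$ on
$\Omega_\varepsilon$ to be $M_0$ over $\Delta$ and $\max(\theta_0,M_0)$
over $C\setminus\Delta$. Since $\partial\Delta\subset C_n$, we have
$\theta=M_0$ near each point of $\Omega_\varepsilon$ lying over
$\partial\Delta$. So $\theta$ is psh. On the set $\{\theta<M\}$ we have
$\rho\ge1/n$ over $\Delta$ and $\theta_0<M$ over the compact set
$C\setminus\Delta$. Therefore its closure in $X$ does not meet $P$.
\hfill\qedsymbol

\medskip

It follows that there is a compact set $K\subset\Omega$ none of whose
neighborhoods carries a strictly psh function. Indeed, suppose the
contrary. Each of the sets $\{\theta<M\}$ from Lemma \ref{exh} is locally
Stein: its intersection with a coordinate ball in $\Omega$ is obtained by
passing to a sublevel set of $-\log d$ and then to a sublevel set of
$\theta$. So these sets are Stein by (C). By (B) each $\Omega_\varepsilon$
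is Stein, and applying (B) to $-\log d$ we find that $\Omega$ is Stein, a
contradiction.

A non-empty compact set $Z\subset X$ is called a {\it local maximum set} if
there is no psh function $u$, defined near a point $z\in Z$, such that
$u|_Z$ has a strict local maximum at $z$. In this case
\begin{equation}\label{3}
\max_{Z\cap Q}u=\max_{Z\cap\partial Q}u
\end{equation}
whenever $Q\subset X$ is compact, $u$ is psh near $Q$, and there is a
strictly psh function $\varphi$ near $Q$. For if (\ref{3}) fails, then for
small $\eta>0$ the maximum of $u+\eta\varphi$ on $Z\cap Q$ is attained at
an interior point $z$ of $Q$. Subtracting a small positive multiple of
$|x-z|^2$, computed in local coordinates, we keep the function psh near $z$
and make the maximum strict. Conversely, if (\ref{3}) holds for all small
closed coordinate balls $Q$, then clearly $Z$ is a local maximum set.

\begin{lemma}\label{min}
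There is a local maximum set $Z\subset K$ such that every real-valued psh
function defined near $Z$ is constant on $Z$.
\end{lemma}

\noindent
{\bf Proof.} The positive currents $\Theta$ of bidimension $(1,1)$ and mass
1 supported in $K$ form a weakly compact convex set. If its image under
$\ddb$ did not contain $0$, the Hahn--Banach theorem would give a smooth
real function $u$ on $X$ with $\langle\Theta,\ddb u\rangle>0$ for all these
$\Theta$. Taking $\Theta$ concentrated at one point we would see that $u$
is strictly psh near $K$. So one of our currents satisfies $\ddb\Theta=0$.

Its support $Z_0$ is a local maximum set. Otherwise (\ref{3}) fails for
$Z_0$, a ball $Q$, and some $u$. Regularizing $u$ and adding a small
multiple of $|x|^2$ and a constant, we can assume that $u$ is strictly psh,
negative on $Z_0\cap\partial Q$, and positive at some $z\in Z_0\cap Q$. Let
$\chi:\bR\to\bR$ be smooth and convex, zero on $(-\infty,0]$, and with
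$\chi'>0$ on $(0,\infty)$. Let $\beta$ be a smooth function supported in
the interior of $Q$ and equal to 1 near $Z_0\cap Q\cap\{u\ge0\}$. Then
$\beta\chi(u)$ is psh near $Z_0$ and strictly psh near $z$. So
$\langle\Theta,\ddb(\beta\chi(u))\rangle>0$, which is impossible.

The intersection of a chain of local maximum sets is a local maximum set:
it is non-empty, and both sides of (\ref{3}) pass to the limit by
compactness and upper semicontinuity. So $Z_0$ contains a minimal local
maximum set $Z$. Let $\psi$ be a real-valued psh function near $Z$,
normalized by $\max_Z\psi=0$. It is enough to show that
$Z_1:=Z\cap\{\psi=0\}$ is a local maximum set. If it is not, there are a
small ball $Q$, a psh function $u$ near $Q$, and $z\in Z_1\cap Q$ such that
$u(z)>\max_{Z_1\cap\partial Q}u$. The compact set
$Z\cap\partial Q\cap\{u\ge u(z)\}$ does not meet $Z_1$, so the maximum of
$\psi$ on it is negative. Hence for large $N$ we have $u+N\psi<u(z)$
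everywhere on $Z\cap\partial Q$. This contradicts (\ref{3}) for $Z$ and
$u+N\psi$.
\hfill\qedsymbol

\medskip

Fix such a set $Z$. It is connected, since locally constant functions are
psh. Consider the open set $D^+:=\{t\in T: Z+t\subset\Omega\}$. For
$t\in D^+$ the function $x\mapsto-\log d(x+t)$ is real-valued and psh near
$Z$, so $d(z+t)$ does not depend on $z\in Z$. By (\ref{2}) the same is true
for $t$ in the closure of $D^+$. For such $t$, therefore, if $z+t\in\Omega$
for one $z\in Z$ then $t\in D^+$. In other words, for each $z\in Z$ the set
$D^+$ is both open and closed in $\{t\in T: z+t\in\Omega\}$.

Let $D$ be the connected component of $0$ in $D^+$, and put
$$
G:=\{g\in T: D+g=D\},\qquad Y:=Z+G.
$$
Then $G$ is a closed subgroup of $T$ contained in $D$. So $Y$ is a compact
subset of $\Omega$, and being a union of translates of $Z$ it is a local
maximum set. By the previous paragraph,
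\begin{equation}\label{4}
y+D\ \mbox{ is a connected component of }\
\Omega\cap\pi^{-1}(\pi(y))\ \mbox{ for all }y\in Y.
\end{equation}
Two components which meet are equal, so
\begin{equation}\label{5}
\mbox{if $y,y_1\in Y$ and $y+D$ meets $y_1+D$, then $y_1\in y+G$.}
\end{equation}

Let us show that through every point $y_0\in Y$ there passes a local
holomorphic section of $\pi$ contained in $Y$. Since $y_0+G\subset\Omega$,
(\ref{1}) implies that the Lie algebra ${\mathfrak g}\subset V$ of $G$
contains no complex line. So there are complex linear coordinates
$(w',w'')\in\bC^k\times\bC^{m-k}$ on $V$ in which
${\mathfrak g}=\bR^k\times0$. Then $(\im w',w'')$ are coordinates on $T/G$
near $0$. Let $E\subset T$ be the preimage of a closed ball around $0$ in
these coordinates, so small that $E-E\subset D$. Near $E$ the components of
$\im w'$ are pluriharmonic, those of $w''$ are holomorphic, and all of them
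are $G$-invariant.

Choose a disk $\Delta\subset C$ with coordinate $s$ and a trivialization
$\pi^{-1}(\Delta)=\Delta\times T$ so that $y_0=(0,0)$. By (\ref{5}), $Y$
meets each $\{s\}\times E$ in at most one $G$-coset, and for $s=0$ this
coset is $G$. After shrinking $\Delta$ we can therefore assume that $Y$
does not meet $\Delta\times\partial E$. Then $Y\cap(\Delta\times E)$ is
given by conditions
$$
s\in A,\qquad \im w'=h(s),\qquad w''=f(s),
$$
where $A\subset\Delta$ is closed and contains $0$. The map $(h,f)$ is
continuous because it has closed graph and takes values in a compact set.
The function $|s|^2+|\im w'|^2+|w''|^2$ is strictly psh near
$\Delta\times E$. So (\ref{3}) applies to $Y$ and $Q=\Delta'\times E$ for
every closed disk $\Delta'\subset\Delta$, and $Y\cap\partial Q$ lies over
$\partial\Delta'$.

First of all, this gives $A=\Delta$. Otherwise there would be points
$a\in\Delta\setminus A$ and $b\in A$ such that $b$ is the unique point of
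$A$ nearest to $a$, and (\ref{3}) would fail for $u=-\log|s-a|$ and a small
disk $\Delta'$ centered at $b$. Next, let $\phi$ be a $G$-invariant real
pluriharmonic function near $\Delta\times E$. Its restriction to
$Y\cap(\Delta\times E)$ is a continuous function $\phi_Y(s)$. Applying
(\ref{3}) to $\pm(\phi-p(s))$, where $p$ is a real harmonic polynomial, we
get
$$
\max_{\Delta'}|\phi_Y-p|=\max_{\partial\Delta'}|\phi_Y-p|.
$$
The right-hand side can be made arbitrarily small, so $\phi_Y$ is harmonic.
Taking for $\phi$ the components of $\im w'$ and the real and imaginary
parts of the components of $w''$ and $sw''$, we see that $h$, $f$, and $sf$
are harmonic. Since
$\partial_s\partial_{\bar s}(sf)=
\partial_{\bar s}f+s\,\partial_s\partial_{\bar s}f$,
the map $f$ is holomorphic. Write $h=\im\tilde h$ with $\tilde h$
holomorphic and $\tilde h(0)=0$. Then $(\tilde h,f):\Delta\to V$ defines a
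holomorphic section $\sigma$ through $y_0$, and
\begin{equation}\label{6}
Y\cap(\Delta\times E)=\sigma(\Delta)+G.
\end{equation}

Put $C':=Y/G$. This space is compact and Hausdorff, and it is connected
because $Z$ maps onto it. By (\ref{6}) the map $C'\to C$ is a local
homeomorphism, hence a finite unramified covering. The set
$Y':=\{(y,y+G):y\in Y\}\subset X'$ meets each fiber of $X'\to C'$ in
exactly one $G$-coset, and it is covered by local holomorphic sections. Two
such sections differ by a holomorphic map to $T$ with values in $G$, which
is locally constant because ${\mathfrak g}$ contains no complex line. So
these sections and their $T$-translates are the horizontal sections of a
holomorphic connection on $X'$. The set $\Omega':=Y'+D$ is open and is a
union of leaves. By (\ref{5}) it maps injectively to $X$, hence
isomorphically onto the open set $Y+D\subset\Omega$. This set is also
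closed in $\Omega$: by compactness its closure lies in $Y+\overline D$, and
by (\ref{4}) $(y+\overline D)\cap\Omega=y+D$ for $y\in Y$. So
$Y+D=\Omega$, and (b) is proved.

Finally, let $m=1$. Let $R$ be a connected component of $C'\times_CC'$
other than the diagonal. The map $R\to T/G$ given by
$(y+G,y_1+G)\mapsto y-y_1$ omits $0$. Locally it is the reduction modulo
$G$ of a difference $\sigma-\sigma_1$ of two sections as in (\ref{6}), and
the differentials of these differences glue to a holomorphic 1-form on $R$.
If this form were non-zero, our map would be open, and so surjective,
since $R$ is compact and $T/G$ is connected. Thus the form is zero. This
means that our connection descends to $X$, and $\Omega=Y+D$ is a union of
its leaves.
\hfill\qedsymbol

\medskip

\noindent
{\bf Proof of Theorem \ref{surf}.}
The fibers of $S\to B$ are smooth elliptic curves, possibly multiple, and
there is a finite branched covering $C\to B$ such that the normalization
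$X$ of $S\times_BC$ is a principal elliptic bundle over $C$ (see
\cite{BM}). Let $\nu:X\to S$ be the natural finite map. A compact complex
manifold which is the image of a K\"ahler manifold under a finite map is
K\"ahler \cite{V}, so $X$ is not K\"ahler. Let $\Omega\subset S$ be a
locally Stein domain and $\Omega_1$ a connected component of
$\nu^{-1}(\Omega)$. Recall that the source of a finite surjective map of
complex manifolds is Stein if and only if the target is. So $\Omega_1$ is
locally Stein. The map $\Omega_1\to\Omega$ is finite and open, hence
surjective. If $\Omega$ is not Stein, then neither is $\Omega_1$, and by
Theorem \ref{main} $\Omega_1$ is a union of fibers. Since $\nu$ maps each
fiber onto a fiber, $\Omega$ is a union of fibers too.
\hfill\qedsymbol

\medskip

\noindent
{\bf Remark.} Two ideas used above are due to Hirschowitz \cite{Hi1,Hi2}:
to measure the distance to the boundary along vector fields, and to
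translate a set on which psh functions are constant. Local maximum sets
were studied by S\l odkowski \cite{Sl}, and their role as an obstruction to
being Stein appears in \cite{ST}. Lemma \ref{min} is a variant of Sibony's
results on extremal Levi currents \cite[\S4]{Si}, and the Hahn--Banach
argument is taken from that paper. What replaces the missing horizontal
vector field is Lemma \ref{exh} together with the passage from (\ref{4})
to a connection.

Among non-K\"ahler surfaces, the Levi problem has been studied mainly for
primary Hopf surfaces: by Levenberg and Yamaguchi \cite{LY} for domains
with real-analytic boundary, by Miebach \cite{M} for domains with smooth
boundary, and recently by Ivashkovych, Miebach, and Shevchishin \cite{IMS}
in the non-diagonal case. The last paper also treats generalized
Hirzebruch manifolds and certain products of curves. On a primary Hopf
surface the automorphism group has an open orbit, which is never the case
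for a Kodaira surface or a properly elliptic surface. The results of
\cite{DO} and \cite{MST} apply to arbitrary surfaces, but they require,
respectively, a real-analytic boundary and a real-analytic psh exhaustion
function.

\end{document}
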